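\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\scO}{\mathscr{O}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sconn}{\mathrm{sc}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
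\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ch}{ch}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Group schemes with highest weight theory]{Group schemes whose representations form a highest weight category with duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the connected affine group schemes of finite type over an algebraically closed field whose representations form a lower finite highest weight category with duality. They are reductive up to a central diagonalizable subgroup, except in characteristic $2$, where two families of nonreduced direct factors can occur. One family consists of the fixed points of the pinned involution of $\SL_{2n+1}$. For both families we prove Kempf's vanishing theorem, Weyl's character formula and the Donkin--Mathieu theorem. As an application, Brundan's conjecture on the restriction of good filtrations extends to all fixed-point schemes of pinned automorphisms.
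\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Achar, Louren\c{c}o, Richarz and Riche~\cite{alrr} have described the fixed-point scheme of a group of pinned automorphisms of a reductive group. Such a group scheme need not be smooth, and yet it has a root system, a big cell and Levi subgroups. Its interest lies in its representations, which are compared in~\cite{alrr2} with perverse sheaves on twisted affine Grassmannians, with the aim of understanding the restriction of tilting modules.

The theory of tilting modules rests on one fact: the representations of a reductive group form a highest weight category with duality. Here we prove this fact for all the fixed-point schemes of~\cite{alrr}, and we prove a converse. Among \emph{all} connected affine group schemes of finite type, it holds only for these fixed-point schemes, up to direct factors from one further family in characteristic~$2$.

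\subsection{Statement}

Let $\bk$ be an algebraically closed field of characteristic $p>0$. (For characteristic $0$, see~\S\ref{ss:char0}.) An \emph{algebraic group} will mean an affine $\bk$-group scheme of finite type, possibly nonreduced. Reductive groups are smooth and connected.

We write $\Rep(\bG)$ for the category of finite-dimensional $\bG$-modules. Highest weight categories are always lower finite, see~\S\ref{ss:def}. A \emph{duality} is a linear anti-autoequivalence which fixes each simple object up to isomorphism. We call a highest weight category \emph{balanced} if $\Delta(\lambda)$ and $\nabla(\lambda)$ have the same class in the Grothendieck group for every $\lambda$. This holds whenever there is a duality. No compatibility with the tensor product is required.

If $p=2$ and $n \geq 1$, we set
\[
\bX_n := (\SL_{2n+1})^{\Z/2\Z}, \qquad \bY_n := \Sp_{2n} \ltimes (\alpha_2)^{2n}.
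\]
Here $\Z/2\Z$ acts by the pinned involution, and $(\alpha_2)^{2n}$ is the Frobenius kernel of the natural representation of $\Sp_{2n}$. We say that an algebraic group is \emph{nearly reductive} if it is isomorphic to a product
\begin{equation}
\label{eqn:list}
\bG_0 \times \bX_{n_1} \times \cdots \times \bX_{n_a} \times \bY_{m_1} \times \cdots \times \bY_{m_b},
\end{equation}
where $\bG_0=\bH\bZ$ is generated by a reductive subgroup $\bH$ and a central diagonalizable subgroup $\bZ$, and where $a=b=0$ unless $p=2$.

\begin{thm}
\label{thm:main}
Let $\bG$ be an algebraic group over $\bk$.
\begin{enumerate}
\item
\label{it:main-1}
If $\Rep(\bG)$ is a balanced highest weight category, then $\bG^\circ$ is nearly reductive and the order of $\pi_0(\bG)$ is prime to $p$.
\item
\label{it:main-2}
If $\bG$ is nearly reductive, then $\Rep(\bG)$ is a highest weight category with duality, and tensor products of modules with a good filtration have a good filtration. For $\bX_n$ and $\bY_n$, the characters of the costandard modules are the irreducible characters of $\mathrm{SO}_{2n+1}(\mathbb{C})$.
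\end{enumerate}
In particular, if $\bG$ is connected, then $\Rep(\bG)$ is a highest weight category with duality iff $\bG$ is nearly reductive.
\end{thm}

Thus, for a connected group, the axioms of a highest weight category with duality already imply Weyl's character formula and the tensor product theorem. For fixed points we obtain the following.

\begin{cor}
\label{cor:fixed}
\leavevmode
\begin{enumerate}
\item
\label{it:fixed-1}
The groups $\bG^A$, where $\bG$ is reductive over $\bk$ and $A$ is an abstract group acting by pinned automorphisms, are exactly the groups~\eqref{eqn:list} with $b=0$.
\item
\label{it:fixed-2}
For any such pair $(\bG,A)$, restriction from $\bG$ to $\bG^A$ preserves modules with a good filtration, and tilting modules.
\end{enumerate}
\end{cor}

We now compare these statements with earlier work. For reductive groups, Theorem~\ref{thm:main}\eqref{it:main-2} is classical: see~\cite{cpsvdk,cps} for the highest weight structure, and~\cite{wang,donkin,mathieu} for tensor products. Achar--Hardesty--Riche~\cite{ahr} extended the highest weight structure to smooth groups with reductive neutral component and component group of order prime to $p$. Coulembier~\cite{coulembier} proved that it is unique. We do not know of an earlier converse.

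The closest classification results concern \emph{semisimple} categories of representations. They are due to Nagata for group schemes (see~\cite[IV, \S3, 3.6]{dg}) and to Djokovi\'c--Hochschild for Lie superalgebras (see~\cite{dh,sherman}). The exception in the latter theorem is $\mathfrak{osp}(1|2n)$, which is given by the same formulas as the restricted Lie algebra of $\bX_n$. Our character formula is parallel to the one of Rittenberg--Scheunert~\cite{rs} for $\mathfrak{osp}(1|2n)$.

Theorem~\ref{thm:main}\eqref{it:main-1} is also a counterpart of the theorem of Prasad--Yu~\cite[Theorem~1.2]{py}, which is used in~\cite{mv} to prove that the Tannakian group of the Satake category is reductive. That theorem too has an exception attached to $\mathrm{SO}_{2n+1}$ in characteristic $2$. It assumes that the group scheme has a flat deformation with smooth generic fiber, and that its reduced neutral component is reductive. Our hypothesis only involves the abelian category $\Rep(\bG)$.

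Finally, Corollary~\ref{cor:fixed}\eqref{it:fixed-2} for smooth fixed points is a conjecture of Brundan, proved in~\cite{brundan,vdk}. We use that result, and supply the nonsmooth case.

\subsection{Outline of the proof}

Part~\eqref{it:main-1} rests on two independent arguments.

The first one concerns the reduced subgroup. The highest weight structure makes $\scO(\bG)$ acyclic for the conjugation action. By a Koszul complex, every semi-invariant function on a suitable thickening of the unipotent variety is then constant on closed points. A nontrivial unipotent radical would provide a nonconstant one.

The second one concerns the nonreduced structure. Let $c$ be the character of the finite-dimensional module $\scO(\bG^\circ/\bG^\circ_\red)$, seen as a function on a compact torus. Since the category is balanced, its Euler form is positive definite. By the Cauchy--Schwarz inequality, $1/c$ is therefore integrable for Weyl's measure. But $c$ is a product of cyclotomic factors, and the zeros of Weyl's density can only compensate for these if some root is divisible by $p$. This leads to $\Sp_{2n}$ in characteristic $2$.

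\subsection{Contents}

Section~\ref{sec:hw} collects formal consequences of the axioms, and Section~\ref{sec:reduced} treats the reduced subgroup. The groups $\bX_n$ and $\bY_n$ are studied in Section~\ref{sec:exceptional}, where Theorem~\ref{thm:main}\eqref{it:main-2} is proved. Section~\ref{sec:classification} completes the proof of Theorem~\ref{thm:main}\eqref{it:main-1}. Corollary~\ref{cor:fixed} is proved in Section~\ref{sec:complements}.

\section{Highest weight categories of representations}
\label{sec:hw}

\subsection{Notation}

Subgroups are closed subgroup schemes. Cohomology and $\Ext$ groups are computed in the category of all rational modules. We use the formalism of induction from~\cite[Chapters~I.3--I.5]{jantzen}. The $r$-th Frobenius kernel of $\bG$ is denoted $\bG_{(r)}$; the quotient $\bG/\bG_{(r)}$ is smooth for $r \gg 0$.

A cocharacter $\xi$ of any algebraic group $\bG$ determines subgroups $\bZ_\bG(\xi)$, $\bU_\bG(\xi)$ and $\bP_\bG(\xi)=\bZ_\bG(\xi) \ltimes \bU_\bG(\xi)$, see~\cite[Proposition~2.1.8]{cgp}. The group $\bU_\bG(\xi)$ is connected and unipotent, and its Lie algebra is the positive part of $\Lie(\bG)$. The augmentation ideal of $\scO(\bU_\bG(\xi))$ has only negative $\xi$-weights. Multiplication
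\[
\bU_\bG(\xi) \times \bZ_\bG(\xi) \times \bU_\bG(-\xi) \to \bG
\]
is an open immersion, whose image is the \emph{big cell}.

Set $\Phi(t)=1+t+\cdots+t^{p-1}$.

\begin{lem}
\label{lem:induction}
Let $\bD \subset \bG' \subset \bG$ be subgroups, with $\bD$ diagonalizable and $\bG'(\bk)=\bG(\bk)$. Characters are taken with respect to $\bD$.
\begin{enumerate}
\item
The functor $\Ind_{\bG'}^\bG$ is exact, and $\ch \Ind_{\bG'}^\bG E = \ch \scO(\bG/\bG') \cdot \ch E$ for $E$ in $\Rep(\bG')$.
\item
If $\bG=\bG_{(1)}\bG'$, then $\ch \scO(\bG/\bG') = \prod_\beta \Phi(e^{-\beta})$, where $\beta$ runs over the weights of $\Lie(\bG)/\Lie(\bG')$, with multiplicities.
\end{enumerate}
\end{lem}

\begin{proof}
The scheme $\bG/\bG'$ is finite and local, and $\Ind E$ is the space of sections of a vector bundle with fiber $E$. Filtering by the powers of the maximal ideal gives (1). In~(2) we have $\bG/\bG'=\bG_{(1)}/\bG'_{(1)}$. Its algebra of functions is dual to $u(\Lie \bG) \otimes_{u(\Lie \bG')} \bk$, where $u$ denotes the restricted enveloping algebra. The claim follows from the Poincar\'e--Birkhoff--Witt theorem.
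\end{proof}

\subsection{Definition}
\label{ss:def}

Let $(L(\lambda) : \lambda \in \Lambda)$ be the simple $\bG$-modules. A \emph{highest weight structure} on $\Rep(\bG)$ consists of a partial order on $\Lambda$ and of morphisms
\[
\Delta(\lambda) \twoheadrightarrow L(\lambda) \hookrightarrow \nabla(\lambda)
\]
in $\Rep(\bG)$, such that:
\begin{itemize}
\item each set $\{\mu : \mu \leq \lambda\}$ is finite;
\item the kernel of the first map and the cokernel of the second one only have composition factors $L(\mu)$ with $\mu<\lambda$;
\item $\Ext^i_\bG(\Delta(\lambda),\nabla(\mu))$ is $\bk$ if $i=0$ and $\lambda=\mu$, and is $0$ otherwise.
\end{itemize}
This is one of the equivalent definitions of a lower finite highest weight category, see~\cite{bs,coulembier}. A \emph{good filtration} is a filtration with subquotients of the form $\nabla(\lambda)$, and we call a module \emph{good} if it has one.

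We recall some standard facts from~\cite{cps,bs,coulembier}. The module $\nabla(\lambda)$ is the injective hull of $L(\lambda)$ among modules with composition factors $\leq \lambda$. A module $E$ is good iff $\Ext^1(\Delta(\lambda),E)=0$ for all $\lambda$. Hence direct summands of good modules are good, and so is the quotient of a good module by a good submodule.

For a finite ideal $\pi \subset \Lambda$, let $\scO_\pi \subset \scO(\bG)$ be the span of the matrix coefficients of the modules with composition factors in $\pi$. If $\lambda$ is maximal in $\pi$, then
\begin{equation}
\label{eqn:regular}
\scO_\pi / \scO_{\pi \smallsetminus \{\lambda\}} \cong \Hom_\bG(\Delta(\lambda),\scO(\bG)) \otimes \nabla(\lambda) = \Delta(\lambda)^* \otimes \nabla(\lambda)
\end{equation}
as $\bG \times \bG$-modules. This is the functorial good filtration of the injective module $\scO(\bG)$; compare~\cite[II.4.20]{jantzen}.

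\subsection{The Euler form}
\label{ss:euler}

We say that $\bG$ is \emph{Ext-finite} if $\bigoplus_i \Ext^i_\bG(E,F)$ is finite-dimensional for all $E,F$ in $\Rep(\bG)$. In this case the Grothendieck group $K_0(\bG)$ carries the \emph{Euler form}
\[
\langle E,F \rangle_\bG = \sum_i (-1)^i \dim \Ext^i_\bG(E,F).
\]

In the rest of this section $\Rep(\bG)$ is a balanced highest weight category. Every module lies in the triangulated category generated by the $\Delta(\lambda)$, and in the one generated by the $\nabla(\lambda)$. So $\bG$ is Ext-finite, and the classes $[\nabla(\lambda)]=[\Delta(\lambda)]$ form an orthonormal $\Z$-basis of $K_0(\bG)$. In particular, the Euler form is symmetric and positive definite.

For categories with duality, the next lemma is~\cite[Theorem~4.2.1]{coulembier}.

\begin{lem}
\label{lem:unique}
Any two balanced highest weight structures on $\Rep(\bG)$ have the same costandard modules. In particular, if $\chi$ is a character of $\bG$ and $L(\lambda) \otimes \chi \cong L(\lambda')$, then $\nabla(\lambda) \otimes \chi \cong \nabla(\lambda')$.
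\end{lem}

\begin{proof}
Let $\nabla'(\lambda)$ be the costandard modules of a second structure. An orthonormal $\Z$-basis is unique up to order and signs. Hence $[\nabla(\mu)]=[\nabla'(\sigma\mu)]$ for some permutation $\sigma$ of $\Lambda$. Then $L(\sigma\mu)$ occurs in $\nabla(\mu)$, so $\sigma\mu \leq \mu$ for all $\mu$. By induction on the order, the injective map $\sigma$ is the identity. Now $\nabla'(\mu)$ has socle $L(\mu)$ and composition factors $\leq \mu$. It therefore embeds in $\nabla(\mu)$, which has the same length. For the last claim, transport the given structure by the functor $(-) \otimes \chi$.
\end{proof}

\subsection{The conjugation action}

\begin{prop}
\label{prop:conj}
Let $\bG$ act on $\scO(\bG)$ by conjugation, and let $\chi$ be a character of $\bG$.
\begin{enumerate}
\item We have $H^i(\bG,\scO(\bG) \otimes \chi)=0$ for $i>0$, and also for $i=0$ if $\chi$ has infinite order.
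\item Every element of $\scO(\bG)^\bG$ is constant on the unipotent elements of $\bG(\bk)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:unique}, the cohomology of the subquotient~\eqref{eqn:regular}, twisted by $\chi$, is $\Ext^\bullet(\Delta(\lambda),\nabla(\lambda'))$. This vanishes in positive degrees, and in all degrees if $\lambda' \neq \lambda$. If $\lambda'=\lambda$, then $\chi^{\dim L(\lambda)}=1$, as one sees by taking determinants. Since cohomology commutes with filtered colimits, this proves~(1).

The same computation gives $\dim (\scO_\pi)^\bG = \#\pi$. The trace functions of the $L(\lambda)$ with $\lambda \in \pi$ are linearly independent, so they form a basis of $(\scO_\pi)^\bG$. This implies~(2).
\end{proof}

\section{The reduced subgroup}
\label{sec:reduced}

\subsection{Statement}

\begin{prop}
\label{prop:reduced}
If $\Rep(\bG)$ is a balanced highest weight category, then $\bG^\circ_\red$ is reductive and the order of $\pi_0(\bG)$ is prime to $p$.
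\end{prop}

\subsection{Semi-invariants on the unipotent variety}

\begin{lem}
\label{lem:semiinv}
Let $\bK$ be a smooth algebraic group such that $\bK^\circ$ is not reductive, and let $\mathcal{N}$ be the variety of unipotent elements of $\bK^\circ$. There is a nonzero function $\psi \in \scO(\mathcal{N})$ which vanishes at $1$ and is semi-invariant under conjugation by $\bK$.
\end{lem}

\begin{proof}
Let $\bR \neq 1$ be the unipotent radical of $\bK^\circ$. Let $\bB=\bS \ltimes \bU$ be a Borel subgroup, with maximal torus $\bS$, and let $W$ be the Weyl group of $\bK^\circ/\bR$.

\textit{Step 1. Construction of a function on $\bU$.}
Let $\bk=C_0 \subset C_1 \subset \cdots$ be the coradical filtration of $\scO(\bU)$. Then $C_1/C_0=\Hom(\bU,\mathbb{G}_{\mathrm{a}})$, and the iterated coproduct embeds $C_j/C_{j-1}$ in $(C_1/C_0)^{\otimes j}$, equivariantly for $\bS$. So each weight of the augmentation ideal of $\scO(\bU)$ is a nonempty sum of weights of $\Hom(\bU,\mathbb{G}_{\mathrm{a}})$.

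This applies to the weights of $\Lie(\bR)^*$, which form a nonempty $W$-stable set. By summing over this set, we find nonzero homomorphisms $y_1,\dots,y_d : \bU \to \mathbb{G}_{\mathrm{a}}$, with $d \geq 1$, which are eigenvectors for $\bS$ and whose product $\varphi=y_1 \cdots y_d$ has a $W$-invariant weight. Such a weight is orthogonal to all coroots, and hence extends to $\bK^\circ$. Moreover each $y_i$ is invariant under conjugation by $\bU$. So there is a character $\theta$ of $\bK^\circ$ such that
\[
\varphi(bub^{-1})=\theta(b)\varphi(u) \qquad (b \in \bB,\ u \in \bU).
\]
Note that $\varphi \neq 0$ and $\varphi(1)=0$.

\textit{Step 2. Descent to $\mathcal{N}$.}
The formula $\tilde\varphi(g,u)=\theta(g)\varphi(u)$ defines a semi-invariant function on $\widetilde{\mathcal{N}}=\bK^\circ \times^\bB \bU$. The conjugation map $\widetilde{\mathcal{N}} \to \mathcal{N}$ is proper and surjective. Its fibers are Springer fibers of $\bK^\circ/\bR$, which are connected~\cite[\S 6.5]{humphreys}. By Stein factorization, $\mathrm{Spec}\,\scO(\widetilde{\mathcal{N}}) \to \mathcal{N}$ is finite and bijective, hence a universal homeomorphism. Since we are in characteristic $p$, some power $\psi_0=\tilde\varphi^{\,p^a}$ belongs to $\scO(\mathcal{N})$.

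Let $\psi$ be the product of the translates of $\psi_0$ by a set of representatives of $\pi_0(\bK)$. It vanishes at $1$ and spans a $\bK$-stable line. It is nonzero because $\mathcal{N}$ is irreducible.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:reduced}}

Apply Proposition~\ref{prop:conj}(2) to the characteristic function of $\bG^\circ$. We find that every unipotent element lies in $\bG^\circ$. By Jordan decomposition, $\pi_0(\bG)$ has no element of order $p$.

Now choose $r$ such that $\bK=\bG/\bG_{(r)}$ is smooth. Since $\bG^\circ_\red \to \bK^\circ$ is an isogeny, it suffices to prove that $\bK^\circ$ is reductive. Suppose that it is not, and keep the notation of Lemma~\ref{lem:semiinv} and its proof. Set $\ell=\dim \bS$.

The fibers of the Steinberg map $\bK^\circ \to \bK^\circ/\bR \to \bS/W$ have codimension $\ell$, and $\mathcal{N}$ is one of them, see~\cite[\S 6]{steinberg}. By Noether normalization for the quotient of $\bS/W$ by $\pi_0(\bK)$, there are functions $f_1,\dots,f_\ell \in \scO(\bK^\circ)^\bK$ whose common zero set is a finite union of fibers including $\mathcal{N}$. As $\bK^\circ$ is smooth, their Koszul complex is a resolution. As $\bG^\circ \to \bK^\circ$ is flat, we obtain a finite resolution of
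\[
Q := \scO(\bG^\circ)/(f_1,\dots,f_\ell)
\]
by direct sums of copies of the $\bG$-module $\scO(\bG^\circ)$, which is a direct summand of $\scO(\bG)$.

By Proposition~\ref{prop:conj}(1) and dimension shifting, the map $(\scO(\bG) \otimes \chi)^\bG \to (Q \otimes \chi)^\bG$ is surjective for every character $\chi$. Using Proposition~\ref{prop:conj} again, we conclude:
\begin{itemize}
\item[$(*)$] $Q$ has no nonzero semi-invariant whose character has infinite order, and its invariants are constant on unipotent elements.
\end{itemize}

On the other hand, take $\psi$ as in Lemma~\ref{lem:semiinv}. After replacing it by a power, its character is trivial or has infinite order. Since $\mathcal{N}$ is open and closed in the zero set of the $f_i$, the algebra $\scO(\bK^\circ)/(f_1,\dots,f_\ell)$ has a $\bK$-stable direct factor $Q'$ with $Q'_\red=\scO(\mathcal{N})$. For $b \gg 0$, the map $x \mapsto x^{p^b}$ on $Q'$ factors through $\scO(\mathcal{N})$. So $\psi^{p^b}$ lifts to a semi-invariant of $Q'$. The image of this lift in $Q$ vanishes at $1$, but not at all unipotent elements. This contradicts~$(*)$. \qed

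\section{The exceptional groups}
\label{sec:exceptional}

Until~\S\ref{ss:proof-2} we assume that $p=2$.

\subsection{Structure}

Let $(V,\omega)$ be a symplectic space with symplectic basis $e_{\pm 1},\dots,e_{\pm n}$. Endow $\widetilde V=V \oplus \bk e_0$ with the symmetric bilinear form $\tilde\omega=\omega \perp \langle 1 \rangle$. By the description of the involution in~\cite[\S 2.3.1]{alrr}, $\bX_n$ is the stabilizer of $\tilde\omega$ in $\SL(\widetilde V)$. We also have $\bY_n=\Sp(V) \ltimes V_{(1)}$. We set $\bX_0=\bY_0=1$.

In what follows $\bG$ is $\bX_n$ or $\bY_n$, and $\bH=\Sp(V)$.

\begin{lem}
\label{lem:XY}
We have $\bG=\bG_{(1)}\bH$, and $\Lie(\bG)=\mathfrak{sp}(V) \oplus V$ as an $\bH$-module. For $v \in V$, the element $v^{[2]}$ is the endomorphism $w \mapsto s\,\omega(v,w)v$ in $\mathfrak{sp}(V)$, where $s=1$ for $\bX_n$ and $s=0$ for $\bY_n$.
\end{lem}

\begin{proof}
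This is clear for $\bY_n$. Let $g$ be a point of $\bX_n$ with values in a $\bk$-algebra. It preserves $\tilde\omega(x,x)=x_0^2$, so its image under Frobenius preserves the linear form $x_0=\tilde\omega(e_0,x)$. This image therefore fixes $e_0$, and lies in $\Sp(V)$. Hence $\bG=\bG_{(1)}\bH$.

The Lie algebra consists of the traceless endomorphisms $x$ such that $\tilde\omega(x(-),-)$ is symmetric. It equals $\mathfrak{sp}(V) \oplus V$, where $v \in V$ acts by
\begin{equation}
\label{eqn:action}
e_0 \mapsto v, \qquad w \mapsto \omega(v,w)e_0 \quad (w \in V).
\end{equation}
Squaring this endomorphism gives the last claim.
\end{proof}

Let $\bT \subset \bH$ be the diagonal torus, with character lattice $\bigoplus_i \Z\varepsilon_i$. For a regular dominant cocharacter $\xi$ we have $\bZ_\bG(\xi)=\bT$. We set $\bU^\pm=\bU_\bG(\pm\xi)$ and $\bB=\bT\bU^-$; a subscript $\bH$ indicates intersection with $\bH$. A weight $\lambda$ is dominant if $\lambda_1 \geq \cdots \geq \lambda_n \geq 0$. We write $\mu \leq \lambda$ if $\lambda-\mu$ is a sum of elements $\varepsilon_i-\varepsilon_{i+1}$ and $\varepsilon_n$. This is the dominance order of type $\mathsf{B}_n$, and it is lower finite on dominant weights. For $\lambda$ dominant we set
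\[
\nabla(\lambda)=\Ind_\bB^\bG(\lambda), \qquad \Delta(\lambda)=\nabla(\lambda)^*.
\]

\subsection{Kempf vanishing and the highest weight structure}

\begin{prop}
\label{prop:kempf}
\leavevmode
\begin{enumerate}
\item
If $\lambda$ is dominant, then $R^i\Ind_\bB^\bG(\lambda)=0$ for $i>0$, and $\ch \nabla(\lambda)$ is the Weyl character of type $\mathsf{B}_n$ with highest weight $\lambda$.
\item
The modules $\Delta(\lambda)$ and $\nabla(\lambda)$ define a highest weight structure on $\Rep(\bG)$, and $E \mapsto E^*$ is a duality.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The flag variety $\bH/\bB_\bH$ is defined in $\bG/\bB$ by a nilpotent $\bH$-stable ideal $\mathcal{I}$. The sheaves $\mathcal{I}^j/\mathcal{I}^{j+1}$ are homogeneous vector bundles on $\bH/\bB_\bH$. On the open subscheme $\bU^+ \subset \bG/\bB$, the ideal $\mathcal{I}$ defines the closed fiber of the flat map $\bU^+ \to \bU^+/\bU^+_\bH$. So the fiber of $\bigoplus_j \mathcal{I}^j/\mathcal{I}^{j+1}$ at the base point has the character of $\scO(\bU^+/\bU^+_\bH)$.

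By Lemma~\ref{lem:XY} we have $\bU^+=\bU^+_{(1)}\bU^+_\bH$, so this character is $\prod_i (1+e^{-\varepsilon_i})$ by Lemma~\ref{lem:induction}. Consequently, for any weight $\nu$, the line bundle $\mathcal{L}(\nu)$ on $\bG/\bB$ has an $\bH$-equivariant filtration whose subquotients are the line bundles
\[
\mathcal{L}_\bH(\nu-\varepsilon_I) \quad \text{on } \bH/\bB_\bH, \qquad \varepsilon_I=\sum_{i \in I}\varepsilon_i, \quad I \subset \{1,\dots,n\}.
\]

If $\lambda$ is dominant, the pairings of $\lambda-\varepsilon_I$ with the simple coroots of $\bH$ are all $\geq -1$. So either this weight is dominant, or its line bundle has no cohomology~\cite[II.5.4]{jantzen}. The vanishing now follows from Kempf's theorem for $\bH$.

For the character, put $P=\prod_i (e^{\varepsilon_i/2}+e^{-\varepsilon_i/2})$. This element is invariant under the Weyl group, and is the quotient of the Weyl denominators of types $\mathsf{C}_n$ and $\mathsf{B}_n$. Since $\sum_I e^{\lambda-\varepsilon_I+\rho_{\mathsf{C}}}=P \cdot e^{\lambda+\rho_{\mathsf{B}}}$, the sum of the Weyl characters of type $\mathsf{C}_n$ of the weights $\lambda-\varepsilon_I$ is the Weyl character of type $\mathsf{B}_n$ of $\lambda$.

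(2) We can now follow the classical arguments~\cite[II.2 and II.4.13]{jantzen}. By the filtration above, restriction to $\bU^+$ embeds $\Ind_\bB^\bG(\nu)$ in $\scO(\bU^+) \otimes \nu$. So the weights of this module are $\leq \nu$, and its $\bU^+$-invariants form at most a line, of weight $\nu$. If the module is nonzero, it therefore has a simple socle $L(\nu)$ of highest weight $\nu$. In this case $\nu$ is dominant, because weights are permuted by the Weyl group.

Every simple module has a one-dimensional $\bB$-quotient, and so is some $L(\nu)$. The other composition factors of $\nabla(\lambda)$ have highest weights $<\lambda$. Since the Weyl group contains $-1$, we have $L(\lambda)^* \cong L(\lambda)$.

By (1) we have
\[
\Ext^i_\bG(\Delta(\lambda),\nabla(\mu)) = H^i(\bG,\nabla(\lambda) \otimes \nabla(\mu)) = H^i(\bB,\nabla(\lambda) \otimes \mu).
\]
The last space is a subquotient of $(\mathfrak{m}^{\otimes i} \otimes \nabla(\lambda) \otimes \mu)^\bT$, where $\mathfrak{m}$ is the augmentation ideal of $\scO(\bU^-)$. The weights of $\mathfrak{m}$ are $>0$, and those of $\nabla(\lambda)$ are $\geq -\lambda$. So nonvanishing implies $\mu \leq \lambda$, with strict inequality if $i>0$. The middle term is symmetric in $\lambda$ and $\mu$, so it vanishes unless $\lambda=\mu$ and $i=0$. In that case it has dimension at most $1$, and it contains the composition $\Delta(\lambda) \to L(\lambda) \to \nabla(\lambda)$.
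\end{proof}

\subsection{Tensor products}

Frobenius splittings are not available, since $\bG/\bB$ is not reduced. We use instead a reduction to fundamental weights, in the spirit of~\cite{wang,donkin}. For $i \geq 0$ we set
\[
N_i = \ext^i \widetilde V \quad \text{if } \bG=\bX_n, \qquad
N_i = \ext V \big/ \ext^{>i} V \quad \text{if } \bG=\bY_n.
\]
In the second case $V \subset \Lie(\bY_n)$ acts by multiplication. For $i<0$ we set $N_i=0$.

\begin{lem}
\label{lem:H1}
We have $H^1(\bG,N_i)=0$.
\end{lem}

\begin{proof}
As an $\bH$-module, $N_i$ is a direct sum of exterior powers of $V$. These are good $\bH$-modules, because restriction from $\SL(V)$ to $\Sp(V)$ preserves good filtrations~\cite{vdk}. So in any extension $0 \to N_i \to E \to \bk \to 0$, the vector $1$ has an $\bH$-invariant lift $e$. The map $v \mapsto v \cdot e$ belongs to $\Hom_\bH(V,N_i)$. It suffices to prove that every element of this space has the form $v \mapsto v \cdot x$ with $x \in N_i^\bH$. Indeed, $e-x$ is then fixed by $\bH$ and killed by $\Lie(\bG)$, hence fixed by $\bG=\bG_{(1)}\bH$.

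Consider the invariants $\theta_j=\sum_{\#I=j} \prod_{l \in I} (e_l \wedge e_{-l})$ in $\ext^{2j}V$. Since $V$ is a Weyl module and $\ext^a V$ is good, $\dim \Hom_\bH(V,\ext^a V)$ is the same as in characteristic $0$. So this space vanishes unless $a=2j+1$ with $0 \leq j<n$, in which case it is spanned by $v \mapsto v \wedge \theta_j$.

For $\bY_n$ we can therefore use the vectors $x=\theta_j$. For $\bX_n$ we have $N_i=\ext^i V \oplus (e_0 \wedge \ext^{i-1}V)$, and~\eqref{eqn:action} gives
\[
v \cdot (e_0 \wedge \theta_j) = v \wedge \theta_j, \qquad v \cdot \theta_{j+1} = e_0 \wedge v \wedge \theta_j.
\]
These formulas settle the cases where $i$ is odd and even, respectively.
\end{proof}

\begin{prop}
\label{prop:tensor}
The modules $N_i$ are good, and the tensor product of two good $\bG$-modules is good.
\end{prop}

\begin{proof}
We argue by induction on $n$, the case $n=0$ being trivial.

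\textit{Step 1. If $\lambda \neq 0$, then $\nabla(\lambda) \otimes N_i$ is good.}
Let $m \geq 1$ be the number of nonzero parts of $\lambda$. Let $\eta$ be the cocharacter $(1,\dots,1,0,\dots,0)$ with $m$ entries equal to $1$, and set $\bP=\bP_\bG(-\eta) \supset \bB$. Its Levi factor $\bL=\bZ_\bG(\eta)$ is $\GL_m \times \bX_{n-m}$ or $\GL_m \times \bY_{n-m}$. If $E$ is the natural $\GL_m$-module and $N'_c$ is the analogue of $N_c$ in rank $n-m$, then
\[
N_i|_\bL = \bigoplus_{a,b} \ext^a E \otimes \ext^b E^* \otimes N'_{i-a-b}.
\]

Kempf vanishing for $\bL$ gives $R\Ind_\bP^\bG \nabla_\bL(\nu)=R\Ind_\bB^\bG(\nu)$ for every $\bL$-dominant weight $\nu$. In particular,
\[
\nabla(\lambda) \otimes N_i = R\Ind_\bP^\bG \bigl( \nabla_\bL(\lambda) \otimes N_i \bigr).
\]
The second factor of $\bL$ acts trivially on $\nabla_\bL(\lambda)$. By induction and the tensor product theorem for $\GL_m$, the $\bL$-module $\nabla_\bL(\lambda) \otimes N_i$ is good. Filtering first by $\eta$-weights, we see that it has a filtration as a $\bP$-module with subquotients $\nabla_\bL(\nu)$.

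The first $m$ coordinates of any weight of $\nabla_\bL(\lambda)$ are $\geq 1$, and the others vanish. The weights of $N_i$ have coordinates in $\{0,\pm 1\}$. So each $\nu$ which occurs satisfies $\nu_m \geq 0$, and $\nu_{m+1} \leq 1$ if $m<n$. Hence either $\nu$ is dominant, or $m<n$ and $\nu_m-\nu_{m+1}=-1$.

In the first case $R\Ind_\bB^\bG(\nu)=\nabla(\nu)$. In the second case $R\Ind_\bB^\bG(\nu)=0$. To see this, induce first to $\bP'=\bP_\bG(-\eta')$, where $\eta'=(a_1>\cdots>a_m=a_{m+1}>\cdots>a_n>0)$. Its Levi factor is $\GL_2 \times \mathbb{G}_{\mathrm{m}}^{n-2}$, so $\bP'/\bB=\mathbb{P}^1$, and $\mathcal{L}(\nu)$ has degree $-1$ on this line. This proves the claim.

\textit{Step 2. The module $N_i$ is good.}
We have $\Ext^1(\Delta(\lambda),N_i)=H^1(\bG,\nabla(\lambda) \otimes N_i)$. This vanishes by Step~1 if $\lambda \neq 0$, and by Lemma~\ref{lem:H1} if $\lambda=0$. Together with Step~1, this shows that $(-) \otimes N_i$ preserves good modules.

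\textit{Step 3. If $F$ is good, then $F \otimes \nabla(\lambda)$ is good.}
We use induction on $\lambda$. With $\lambda_{n+1}=0$, set $N=\bigotimes_{i=1}^n N_i^{\otimes(\lambda_i-\lambda_{i+1})}$. This module is good, its weights are $\leq \lambda$, and $\lambda$ has multiplicity $1$. So there is an exact sequence $0 \to N' \to N \to \nabla(\lambda) \to 0$, where $N'$ is filtered by modules $\nabla(\mu)$ with $\mu<\lambda$. Now $F \otimes N$ is good by Step~2, and $F \otimes N'$ is good by induction. Hence so is their quotient.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}\eqref{it:main-2}}
\label{ss:proof-2}

Let $p$ be arbitrary again, and let $\bG_0=\bH\bZ$ be as in~\eqref{eqn:list}. This group is the quotient of $\bH \times \bZ$ by a central diagonalizable subgroup. So $\Rep(\bG_0)$ is a direct factor of $\Rep(\bH \times \bZ)$, which is a direct sum of copies of $\Rep(\bH)$. It therefore inherits a highest weight structure and the tensor product theorem from $\bH$, see~\cite[II.4.13 and II.4.21]{jantzen}. The Chevalley anti-automorphism of $\bH$ is the identity on a maximal torus~\cite[II.1.16]{jantzen}. It thus extends to $\bG_0$ by the identity on $\bZ$, and induces a duality.

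For $\bX_n$ and $\bY_n$ the claims are Propositions~\ref{prop:kempf} and~\ref{prop:tensor}, the duality being induced by inversion. For a product we take outer tensor products of standard and costandard modules, and the product of the anti-automorphisms. The axioms follow from the K\"unneth formula. \qed

\section{Classification}
\label{sec:classification}

\subsection{Statement}

In view of~\S\ref{ss:euler} and Proposition~\ref{prop:reduced}, Theorem~\ref{thm:main}\eqref{it:main-1} is a consequence of the following statement, in which no highest weight structure appears.

\begin{thm}
\label{thm:euler}
Let $\bG$ be an Ext-finite algebraic group such that $\bG^\circ_\red$ is reductive. If the Euler form of $\bG$ is symmetric and positive semidefinite, then $\bG^\circ$ is nearly reductive.
\end{thm}

We fix such a group $\bG$. Set $\bH=\bG^\circ_\red$, and let $\bT \subset \bH$ be a maximal torus with Weyl group $W$. Let $N$ be the normalizer of $\bT$ in $\bG(\bk)$; it meets every component of $\bG$. Let $\bC$ be the centralizer of $\bT$ in $\bG^\circ$, so that $\bC_\red=\bT$. We choose a cocharacter $\xi$ of $\bT$ which is general enough that $\bZ_{\bG^\circ}(\xi)=\bC$.

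\subsection{The Cartan subgroup}

\begin{lem}
\label{lem:cartan}
The group $\bC$ is diagonalizable.
\end{lem}

\begin{proof}
Set $\bU=\bU_{\bG^\circ}(-\xi)$ and $\bB=\bC \ltimes \bU$. The reduced scheme of $\bG/\bB$ is a finite union of flag varieties, so $\bG/\bB$ is proper. Thus $R\Ind_\bB^\bG$ sends finite-dimensional modules to bounded complexes with finite-dimensional cohomology, and $\bB$ is Ext-finite.

The $\xi$-weights of $H^j(\bU,\bk)$ are nonzero for $j>0$, so $H^\bullet(\bT\bU,\bk)=\bk$. It follows that $H^\bullet(\bC/\bT,E)=H^\bullet(\bB,E)$ for every $\bC/\bT$-module $E$. Hence the finite group scheme $\bC/\bT$ is Ext-finite, and its group algebra has finite global dimension. This algebra is self-injective, so it is semisimple. Thus $\bC$ is connected and linearly reductive, and we conclude by Nagata's theorem~\cite[IV, \S 3, 3.6]{dg}.
\end{proof}

\subsection{An integrability property}

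Consider a subgroup $\bG'=\bH\bZ \subset \bG^\circ$ normalized by $N$, where $\bZ$ is diagonalizable and central in $\bG'$. Let $M$ be the character group of $\bT\bZ$; it may have torsion. We view elements of $\Z[M]$ as functions on the compact group $\widehat M=\Hom(M,S^1)$, which we endow with the measure
\[
d\mu = \frac{1}{\#W} \prod_{\alpha>0} |1-e^\alpha|^2 \, dx.
\]
Here $dx$ is the Haar probability measure, and $\alpha$ runs over the positive roots of $\bH$, seen in $M$. The support of $\mu$ is all of $\widehat M$.

By~\S\ref{ss:proof-2} we have $K_0(\bG')=\Z[M]^W$, and the Weyl characters are orthonormal for the Euler form. They are also orthonormal for $\mu$, so
\[
\langle f,g \rangle_{\bG'} = \int \bar f g \, d\mu.
\]

\begin{prop}
\label{prop:integrable}
The function $c=\ch \scO(\bG^\circ/\bG')$ is real and nonnegative on $\widehat M$, and $\int c^{-1} \, d\mu<\infty$.
\end{prop}

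\begin{proof}
Set $d=\#\pi_0(\bG)$. Induction from $\bG'$ to $\bG$ is exact, and gives a linear map $\Ind : \Z[M]^W \to K_0(\bG)$. The scheme $\bG/\bG'$ is the disjoint union of $d$ translates of $\bG^\circ/\bG'$ by elements of $N$, and $c$ is $N$-invariant. By Lemma~\ref{lem:induction}, if $f \in \Z[M]^N$ then the restriction of $\Ind f$ to $\bG'$ is $dcf$. For $f,g \in \Z[M]^N$, Shapiro's lemma now gives
\begin{equation}
\label{eqn:shapiro}
\langle \Ind f,\Ind g \rangle_\bG = d \int \bar c \bar f g \, d\mu, \qquad \langle \bk,\Ind g \rangle_\bG = \int g \, d\mu.
\end{equation}
Symmetry of the Euler form, for $f=1$ and $g=c-\bar c$, yields $\int |c-\bar c|^2 d\mu=0$. So $c$ is real.

Extend scalars to $\mathbb{R}$, and take $g=P(c)$ for a real polynomial $P$. By~\eqref{eqn:shapiro}, positivity and the Cauchy--Schwarz inequality, we have
\begin{equation}
\label{eqn:cs}
\int c\,P(c)^2 \, d\mu \geq 0, \qquad \Bigl( \int P(c) \, d\mu \Bigr)^2 \leq \gamma \int c\,P(c)^2 \, d\mu,
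\end{equation}
where $\gamma=d \cdot \langle \bk,\bk \rangle_\bG$. By Weierstrass approximation, these inequalities hold for every continuous real function $P$ on the compact set $c(\widehat M)$.

Taking $P(t)=\min(t,0)$ in the first inequality gives $c \geq 0$. Next take $P(t)=(t+\epsilon)^{-1}$ with $\epsilon>0$. Then $cP(c)^2 \leq P(c)$, so the second inequality gives $\int (c+\epsilon)^{-1} d\mu \leq \gamma$. We conclude by monotone convergence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:euler}}

For $j \geq 0$ consider the $\bH$-module
\[
Q_j = \Lie(\bG/\bG_{(j)}) \big/ \Lie(\bH/\bH_{(j)}).
\]
It vanishes for $j \gg 0$. The $j$-th Frobenius morphism embeds $Q_j$ in the $j$-th Frobenius twist of $Q_0$, so the weights of $Q_j$ are divisible by $p^j$. Let $\mathfrak{B}$ be the multiset of $\bT$-weights of $\bigoplus_j Q_j$. It is $W$-stable.

\textit{Step 1. If $\beta \in \mathfrak{B}$ is nonzero, then $p=2$ and $2\beta$ is a root of $\bH$. Moreover $\beta$ has multiplicity $1$, and it occurs in $Q_0$.}

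Apply Lemma~\ref{lem:induction} to the chain $\bH \subset \bG_{(1)}\bH \subset \bG_{(2)}\bH \subset \cdots \subset \bG^\circ$, computing $\bG_{(j+1)}\bH/\bG_{(j)}\bH$ inside $\bG/\bG_{(j)}$. We find that
\[
c := \ch \scO(\bG^\circ/\bH) = \prod_{\beta' \in \mathfrak{B}} \Phi(e^{-\beta'}).
\]
By Proposition~\ref{prop:integrable} for $\bG'=\bH$, the function $c^{-1}\prod_{\alpha>0}|1-e^\alpha|^2$ is integrable on the compact torus $\widehat M$.

Write $\beta=b\eta$, with $\eta$ a primitive weight and $b \geq 1$. Let $z$ be a primitive $pb$-th root of unity, and let $\Sigma \subset \widehat M$ be the connected hypersurface $e^\eta=z$. A factor $\Phi(e^{-\beta'})$ or $1-e^\alpha$ can vanish identically on $\Sigma$ only if $\beta'$, resp.~$\alpha$, is a multiple of $\eta$. It then vanishes to order $1$. Let $u$ and $v$ be the orders of vanishing along $\Sigma$ of $c$ and of $\prod_{\alpha>0}|1-e^\alpha|^2$. We have $u \geq 1$ because of the factor $\Phi(e^{-\beta})$, and $v \in \{0,2\}$ because the root system is reduced. Integrability near a general point of $\Sigma$ forces $u \leq v$.

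So $v=2$, which means that there is a root $\alpha=a\eta$ with $a \geq 1$ and $z^a=1$. Then $pb$ divides $a$, while $a$ divides $\langle \alpha,\alpha^\vee \rangle=2$. Hence $p=2$, $b=1$ and $\alpha=2\beta$. As $\beta$ is primitive, it can only occur in $Q_0$. Finally, $\beta$ and $-\beta=s_\alpha(\beta)$ have the same multiplicity, and both contribute to $u \leq 2$. So this multiplicity is $1$.

\textit{Step 2. There is a decomposition $\bH=\bH_0 \times \prod_{i \in I} \Sp_{2n_i}$ such that the nonzero elements of $\mathfrak{B}$ are the weights of the natural representations of the factors $\Sp_{2n_i}$. The set $I$ is empty unless $p=2$.}

A root divisible by $2$ pairs evenly with all coroots. It is therefore a long root in a component of type $\mathsf{C}_n$ with $n \geq 1$. Let $\pm 2\varepsilon_1,\dots,\pm 2\varepsilon_n$ be the long roots of this component. The $\varepsilon_j$ are characters of $\bT$, and they are dual to the basis $((2\varepsilon_j)^\vee)_j$ of the coroot lattice of the component. So the root datum of $\Sp_{2n}$ is a direct factor of that of $\bH$. The claim follows, since $\mathfrak{B}$ is $W$-stable.

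\textit{Step 3. Let $\boldsymbol{\mu}=(\mu_2)^I$ be the center of $\prod_i \Sp_{2n_i}$, and let $\bG'$ be its centralizer in $\bG^\circ$. Then $\bG'=\bH\bC=\bH\bZ$ for a diagonalizable subgroup $\bZ$ central in $\bG'$, and $\bG^\circ=\bG_{(1)}\bG'$.}

The group $\bG'$ contains $\bH$ and $\bC$. By Step~2, $\bT$ acts trivially on $\Lie(\bG')/\Lie(\bH)=Q_0^{\boldsymbol{\mu}}$. So the connected group $\bU_{\bG'}(\pm\xi)$ has the same Lie algebra as its smooth subgroup $\bU_\bH(\pm\xi)$, and the two coincide. It follows that $\bC$ normalizes $\bU_\bH(\pm\xi)$, and hence $\bH$. The subgroup $\bH\bC$ contains the big cell of the connected group $\bG'$, so it equals $\bG'$.

Let $\bZ \subset \bC$ be the kernel of the action on the simple root spaces of $\bH$. It is diagonalizable by Lemma~\ref{lem:cartan}. It fixes a pinning of $\bH$, so it is central in $\bG'$. The simple roots define an epimorphism from $\bT$ to a power of $\mathbb{G}_{\mathrm{m}}$, so $\bC=\bT\bZ$.

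By Step~1, $\bT$ also acts trivially on $Q_1$. The same comparison of Lie algebras shows that $\bU_{\bG/\bG_{(1)}}(\pm\xi)$ is contained in $\bH/\bH_{(1)}$. So $\bU_\bG(\pm\xi) \subset \bG_{(1)}\bH$. Thus $\bG_{(1)}\bG'$ contains the big cell of $\bG^\circ$, and equals $\bG^\circ$.

If $I$ is empty then $\bG^\circ=\bG'$, and the proof is complete. From now on we assume that $p=2$. Set $\fg=\Lie(\bG)$ and $\fg'=\Lie(\bG')$. The weight decomposition of $\fg$ under $\boldsymbol{\mu}$ is
\begin{equation}
\label{eqn:decomp}
\fg = \fg' \oplus \bigoplus_{i \in I} V_i,
\end{equation}
where $\boldsymbol{\mu}$ acts on $V_i$ through its $i$-th projection. By Steps~1 and~2, $V_i$ is the natural representation of the factor $\Sp_{2n_i}$ of $\bH$. It is simple, so $\bZ$ acts on it by a character $\zeta_i$.

\textit{Step 4. We have $\bG'=\bG_0 \times \prod_i \Sp(V_i)$, where $\bG_0$ is as in~\eqref{eqn:list} and acts trivially on each $V_i$.}

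We first show that $\zeta_i^2=1$. Apply Proposition~\ref{prop:integrable} to $\bG'=\bH\bC$, so that $M$ is now the character group of $\bC$. By Step~3 and Lemma~\ref{lem:induction}, the function
\[
c' = \prod_\beta (1+e^{-\beta})
\]
is real and nonnegative on $\widehat M$, where $\beta$ runs over the $\bC$-weights of $\bigoplus_i V_i$.

Let $\beta_\pm$ be two weights of $V_i$ with opposite restrictions $\pm\varepsilon$ to $\bT$. Then $\kappa=\beta_++\beta_-$ is trivial on $\bT$, and restricts to $\zeta_i^2$ on $\bZ$. Suppose that $\kappa \neq 0$. No $\beta$ is a torsion element, so the zero set of $c'$ is nowhere dense. We can thus choose $x \in \widehat M$ with $x(\kappa) \neq 1$ and $c'(x) \neq 0$.

For $z \in S^1$ define $x_z \in \widehat M$ by $x_z(m)=x(m)z^{\langle m,(2\varepsilon)^\vee \rangle}$. The coroot $(2\varepsilon)^\vee$ pairs to $\pm 1$ with $\beta_\pm$, and to $0$ with all the other $\beta$. So $c'(x_z)$ is a nonzero constant multiple of
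\[
\bigl( 1+x(\beta_+)^{-1}z^{-1} \bigr) \bigl( 1+x(\beta_-)^{-1}z \bigr).
\]
Since $x(\kappa) \neq 1$, this function has two simple zeros on the circle. That is impossible for a nonnegative smooth function. Hence $\zeta_i^2=1$.

It follows that the image of $\bG'$ in $\prod_i \GL(V_i)$ is $\prod_i \Sp(V_i)$. The normal subgroup $\prod_i \Sp_{2n_i}$ of $\bG'$ maps isomorphically onto this image. So the kernel $\bG_0$ is a direct complement. As a quotient of $\bG'$, it is generated by the images of $\bH_0$ and $\bZ$.

\textit{Step 5. Identification of $\bG^\circ$.}

For $i \neq j$ we have $[V_i,V_j]=0$, because the corresponding character of $\boldsymbol{\mu}$ does not occur in~\eqref{eqn:decomp}. If $v \in V_i$ is a nonzero vector of $\bT$-weight $\varepsilon$, then $v^{[2]}$ has weight $2\varepsilon$. This weight space of $\fg$ is a line in $\mathfrak{sp}(V_i)$, spanned by $w \mapsto \omega(v,w)v$. So there is a scalar $s_i$ such that
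\[
v^{[2]} = \bigl( w \mapsto s_i\,\omega(v,w)v \bigr).
\]
As $\Sp(V_i)$ is transitive on nonzero vectors, this formula holds for all $v \in V_i$. After rescaling the symplectic form on $V_i$, we may assume that $s_i \in \{0,1\}$. The bracket on $V_i$ is the polarization of $v \mapsto v^{[2]}$, and the bracket with $\fg'$ is the differential of the action of $\bG'$. So these data determine $\fg$ as a restricted Lie algebra with an action of $\bG'$.

By Step~3 we have $\bG^\circ=(\bG_{(1)} \ltimes \bG')/\bG'_{(1)}$. Groups of height at most $1$ are equivalent to restricted Lie algebras~\cite[II, \S 7]{dg}. Hence $\bG^\circ$ is determined by $\bG'$ and the equivariant inclusion $\fg' \subset \fg$. Comparing with Lemma~\ref{lem:XY}, we conclude that
\[
\bG^\circ \cong \bG_0 \times \prod_{s_i=1} \bX_{n_i} \times \prod_{s_i=0} \bY_{n_i}.
\]
This proves Theorem~\ref{thm:euler}, and with it Theorem~\ref{thm:main}. \qed

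\section{Complements}
\label{sec:complements}

\subsection{Proof of Corollary~\ref{cor:fixed}}

\eqref{it:fixed-1} Let $\bG_\sconn$ be the simply connected cover of the derived group of $\bG$, and let $\bZ$ and $\bZ_\sconn$ be the centers of $\bG$ and $\bG_\sconn$. By~\cite[Proposition~6.8 and Lemma~4.7]{alrr} we have
\begin{equation}
\label{eqn:GA}
\bG^A = \bigl( (\bG_\sconn)^A \times \bZ^A \bigr) \big/ (\bZ_\sconn)^A, \qquad (\bG_\sconn)^A = \prod_i \bH_i^{A_i}.
\end{equation}
Here the $\bH_i$ represent the $A$-orbits of quasi-simple factors, and $A_i$ is the stabilizer of $\bH_i$. By~\cite[Corollary~5.8]{alrr}, $\bH_i^{A_i}$ is reductive unless $p=2$, $\bH_i=\SL_{2n+1}$ and $A_i$ acts nontrivially. In that case it is $\bX_n$. The involution inverts the center $\mu_{2n+1}$, so $(\bZ_\sconn)^A$ projects trivially to such a factor. Hence $\bG^A$ has the form~\eqref{eqn:list} with $b=0$.

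Conversely, the class of fixed-point schemes is stable under products and contains the groups $\bX_n$. It remains to realize a group $\bG_0=\bH\bZ$ as in~\eqref{eqn:list}. Embed $\bZ$ in a torus $\bS$, and set $\bS'=\bS/\bZ$. The group $\widetilde\bH=(\bH \times \bS)/(\bH \cap \bZ)$ is reductive, and $\bG_0$ is the kernel of the natural map $\chi : \widetilde\bH \to \bS'$. Consider the pinned automorphisms
\[
(g,x,y) \mapsto (g,y^{-1},xy), \qquad (g,x,y) \mapsto (g,x\chi(g),y)
\]
of $\widetilde\bH \times \bS' \times \bS'$. The fixed points of the first one are given by $x=y=1$, and those of the second one by $\chi(g)=1$. So the group they generate has fixed-point scheme $\bG_0$.

\eqref{it:fixed-2} By~\eqref{eqn:GA} and the argument of~\S\ref{ss:proof-2}, a $\bG^A$-module is good iff its restriction to $(\bG_\sconn)^A$ is good. So we may assume that $\bG=\bG_\sconn$. Its costandard modules are then outer tensor products over the quasi-simple factors. By the tensor product theorem in Theorem~\ref{thm:main}\eqref{it:main-2}, we may assume that $\bG$ is quasi-simple and that $A$ acts nontrivially.

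If $\bG^A$ is smooth, it is the centralizer of a single graph automorphism. (In type $\mathsf{D}_4$, the group $\mathfrak{S}_3$ and its subgroup of order $3$ have the same fixed points.) Restriction to such a centralizer preserves good filtrations, by the final theorem of~\cite{vdk}.

In the remaining case $p=2$, $\bG=\SL(\widetilde V)$ and $\bG^A=\bX_n$. By Proposition~\ref{prop:tensor}, tensor products of exterior powers of $\widetilde V$ are good $\bX_n$-modules. Each costandard $\bG$-module is the quotient of such a tensor product by a submodule filtered by costandard modules of smaller highest weight. We conclude by induction, as in Step~3 of the proof of Proposition~\ref{prop:tensor}.

For both $\bG$ and $\bG^A$, the standard modules are the duals of the costandard ones. So a module $E$ is tilting iff $E$ and $E^*$ are good, and the claim on tilting modules follows. \qed

\subsection{Characteristic zero}
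\label{ss:char0}

Over an algebraically closed field of characteristic $0$, the category $\Rep(\bG)$ is a balanced highest weight category iff $\bG^\circ$ is reductive. If $\bG^\circ$ is reductive, the category is semisimple and there is nothing to prove.

Conversely, suppose that the category is balanced and that the unipotent radical $\bR$ has dimension $d>0$. Set $\chi=\ext^d \Lie(\bR)$. Then $H^d(\bR,\bk)=\chi^{-1}$, so $H^d(\bG,\chi) \neq 0$. Choose a minimal $\lambda \in \Lambda$. The module $L=L(\lambda)$ is standard and costandard, and $L \otimes \chi$ is costandard by Lemma~\ref{lem:unique}, whose proof is valid in any characteristic. Hence $\Ext^d(L,L \otimes \chi)=0$. But this space contains $H^d(\bG,\chi)$, because $\bk$ is a direct summand of $L^* \otimes L$. This is a contradiction.

\subsection{Remarks on the hypotheses}

\begin{rmk}
Suppose that $p>2$ and that $\bG$ is connected, with no nontrivial character of finite order. If $\Rep(\bG)$ is a highest weight category with duality, then $\bG$ is reductive, and in particular smooth. Indeed, by Theorem~\ref{thm:main} the quotient $\bG/\bG_\red$ is a finite diagonalizable group, so it is trivial. This criterion does not require any lifting to characteristic $0$.
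\end{rmk}

\begin{rmk}
Both lower finiteness and the balancing condition are needed. If $\bH$ is a nontrivial semisimple group with maximal torus $\bT$, the representations of $\bH_{(1)}\bT$ form a highest weight category with duality in the wider sense of~\cite{cps}, for an order which is not lower finite. The representations of a Borel subgroup of $\bH$ form a highest weight category which is not balanced, see~\cite{vdk89}.

For disconnected groups, Theorem~\ref{thm:main}\eqref{it:main-1} gives a necessary condition. We do not determine which extensions of a finite group by $\bG^\circ$ occur.
\end{rmk}

\begin{thebibliography}{CPSvdK}

\bibitem[AHR]{ahr}
P.~N.~Achar, W.~Hardesty, S.~Riche, \emph{Representation theory of disconnected reductive groups}, arXiv:1810.06851.

\bibitem[ALRR1]{alrr}
P.~N.~Achar, J.~Louren\c{c}o, T.~Richarz, S.~Riche, \emph{Fixed points under pinning-preserving automorphisms of reductive group schemes}, arXiv:2212.10182.

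\bibitem[ALRR2]{alrr2}
P.~N.~Achar, J.~Louren\c{c}o, T.~Richarz, S.~Riche, \emph{A modular ramified geometric Satake equivalence}, arXiv:2403.10651.

\bibitem[Br]{brundan}
J.~Brundan, \emph{Dense orbits and double cosets}, in: Algebraic groups and their representations, Kluwer, 1998, 259--274.

\bibitem[BS]{bs}
J.~Brundan, C.~Stroppel, \emph{Semi-infinite highest weight categories}, Mem. Amer. Math. Soc. 293 (2024).

\bibitem[CPS]{cps}
E.~Cline, B.~Parshall, L.~Scott, \emph{Finite-dimensional algebras and highest weight categories}, J. Reine Angew. Math. 391 (1988), 85--99.

\bibitem[CPSvdK]{cpsvdk}
E.~Cline, B.~Parshall, L.~Scott, W.~van der Kallen, \emph{Rational and generic cohomology}, Invent. Math. 39 (1977), 143--163.

\bibitem[CGP]{cgp}
B.~Conrad, O.~Gabber, G.~Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem[Co]{coulembier}
K.~Coulembier, \emph{Some homological properties of ind-completions and highest weight categories}, arXiv:2003.12219.

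\bibitem[DG]{dg}
M.~Demazure, P.~Gabriel, \emph{Groupes alg\'ebriques}, Masson and North-Holland, 1970.

\bibitem[DH]{dh}
D.~\v{Z}.~Djokovi\'c, G.~Hochschild, \emph{Semisimplicity of $2$-graded Lie algebras II}, Illinois J. Math. 20 (1976), 134--143.

\bibitem[Do]{donkin}
S.~Donkin, \emph{Rational representations of algebraic groups}, Lecture Notes in Math. 1140, Springer, 1985.

\bibitem[Hu]{humphreys}
J.~E.~Humphreys, \emph{Conjugacy classes in semisimple algebraic groups}, Amer. Math. Soc., 1995.

\bibitem[Ja]{jantzen}
J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Ma]{mathieu}
O.~Mathieu, \emph{Filtrations of $G$-modules}, Ann. Sci. \'Ecole Norm. Sup. (4) 23 (1990), 625--644.

\bibitem[MV]{mv}
I.~Mirkovi\'c, K.~Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. 166 (2007), 95--143.

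\bibitem[PY]{py}
G.~Prasad, J.-K.~Yu, \emph{On quasi-reductive group schemes}, J. Algebraic Geom. 15 (2006), 507--549.

\bibitem[RS]{rs}
V.~Rittenberg, M.~Scheunert, \emph{A remarkable connection between the representations of the Lie superalgebras $\mathrm{osp}(1,2n)$ and the Lie algebras $\mathrm{o}(2n+1)$}, Comm. Math. Phys. 83 (1982), 1--9.

\bibitem[Sh]{sherman}
A.~Sherman, \emph{Two geometric proofs of the classification of algebraic supergroups with semisimple representation theory}, arXiv:2012.11317.

\bibitem[St]{steinberg}
R.~Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965), 49--80.

\bibitem[vdK1]{vdk89}
W.~van der Kallen, \emph{Longest weight vectors and excellent filtrations}, Math. Z. 201 (1989), 19--31.

\bibitem[vdK2]{vdk}
W.~van der Kallen, \emph{Steinberg modules and Donkin pairs}, Transform. Groups 6 (2001), 87--98.

\bibitem[Wa]{wang}
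J.-P.~Wang, \emph{Sheaf cohomology on $G/B$ and tensor products of Weyl modules}, J. Algebra 77 (1982), 162--185.

\end{thebibliography}

\end{document}
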